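\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vol}{\mathrm{vol}}

\title{Maximum Cliques in Ball Graphs and Borsuk's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unit ball graph is the intersection graph of congruent balls in $\R^d$. Its maximum clique can be found in polynomial time when $d=2$ and approximated arbitrarily well when $d=3$. For fixed $d\ge 4$, the known algorithms have ratios exponential in $d$, while the known hardness results only exclude ratios close to~$1$. We link the approximability of the problem to Borsuk's problem of splitting a set into parts of smaller diameter, and obtain the following results.

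\begin{enumerate}
\item[-] For every $c<(2/\sqrt3)^{\sqrt2}=1.2255\ldots$ and every large enough fixed $d$, it is NP-hard to approximate a maximum clique of a unit ball graph in $\R^d$ within $c^{\sqrt d}$. The Borsuk number of $\R^d$ is an achievable ratio. Hence, if $\mathrm{P}\ne\mathrm{NP}$, any larger constant would improve the best known lower bound for Borsuk's problem.
\item[-] For balls of radius $1$ centered on a sphere of radius $\sqrt2$, the best achievable ratio equals a fractional Borsuk number, up to a power arbitrarily close to $1$, a constant factor, and a constant factor in the dimension. This assumes $\mathrm{NP}\not\subseteq\mathrm{P/poly}$.
\item[-] For unit balls of an arbitrary norm, the best achievable ratio in the worst case is $(2+o(1))^d$, unless $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A \emph{ball graph} has one vertex for each ball of a finite family in $\R^d$, and an edge for each pair of balls that meet. If the balls are congruent, it is a \emph{unit ball graph}. A \emph{clique} is a set of pairwise adjacent vertices. Finding a maximum clique in a unit ball graph is thus the same as finding, among $n$ given points, a largest subset of diameter at most a given value. We ask how well this can be done in polynomial time when $d$ is fixed.

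In low dimension there are strong algorithms. Clark, Colbourn, and Johnson~\cite{CCJ} solved the problem exactly for unit disks, and Bonnet, Grelier, and Miltzow~\cite{BGM} did so for translates of any planar convex set. Keil and Mondal~\cite{KM} gave exact algorithms for disks with a fixed number of radii, and for balls in $\R^3$ with a fixed number of radii whose centers lie on a fixed number of planes perpendicular to a common plane. Gao et al.~\cite{Gao} obtained near-linear approximation schemes for disks with few radii. For unit balls in $\R^3$, Afshani and Chan~\cite{AC} achieved the ratio $2.553$, and Bonamy et al.~\cite{Bon} later gave a randomized EPTAS, which also applies to arbitrary disks.

Much less is known beyond these cases. Bonamy et al.~\cite{Bon} ruled out an approximation scheme for unit balls in $\R^4$ and for balls of nearly equal radii in $\R^3$. Afshani and Hatami~\cite{AH} proved hardness for a small constant ratio when the dimension grows with $n$. Covering arguments, on the other hand, give only ratios exponential in $d$. To our knowledge, it was open whether a single constant ratio, say $2$, can be achieved in every fixed dimension.

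A similar gap is well known in discrete geometry. The \emph{Borsuk number} $b(d)$ is the least integer such that every bounded set of positive diameter in $\R^d$ can be split into $b(d)$ parts of smaller diameter. Borsuk~\cite{Bor} asked whether $b(d)=d+1$, and Kahn and Kalai~\cite{KK} showed that it is not. The best asymptotic bounds we know of are
\[
\bigl((2/\sqrt3)^{\sqrt2}+o(1)\bigr)^{\sqrt d}\ \le\ b(d)\ \le\ \bigl(\sqrt{3/2}+o(1)\bigr)^{d}.
\]
The lower bound is due to Raigorodskii~\cite{Rai}, and the upper bound to Schramm~\cite{Sch} and to Bourgain and Lindenstrauss~\cite{BL}.

\subsection*{Our Contribution}

We show how to turn point sets that are hard to split into instances whose maximum clique is hard to approximate. Each point is replaced by a tiny cloud of points that encodes a constraint satisfaction instance. Two clouds at diametral distance check each other for consistency. A subset of the clouds that avoids all diametral pairs escapes these checks, but such a subset is small. The dimension is fixed throughout, the centers are part of the input, and centers may repeat.

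\smallskip
\textbf{Unit Balls in $\R^d$}: For every $c<(2/\sqrt3)^{\sqrt2}$ and all large $d$, the ratio $c^{\sqrt d}$ is NP-hard to achieve, while the ratio $b(d)$ is achievable (Theorem~\ref{thm:main}). The hardness matches Raigorodskii's bound, including its base, and it applies to ball graphs with arbitrary radii as well. We do not close the gap between $2^{\Omega(\sqrt d)}$ and $2^{O(d)}$. The theorem shows that the hardness side cannot move without progress on Borsuk's problem.

\smallskip
\textbf{Ball Centers on a Sphere}: Our hard instances ask for a largest set of vectors with no obtuse pair. For this problem we prove both directions in terms of a single geometric quantity (Theorem~\ref{thm:sphere}). Its approximability and the corresponding fractional Borsuk problem therefore determine each other, whatever the answer to the latter may be.

\smallskip
\textbf{Unit Balls of Arbitrary Norms}: If the norm can be chosen, the gap disappears. The ratio $2^d$ is achievable, and for every $c<2$ and all large $d$ there is a fixed norm for which $c^d$ is NP-hard (Theorem~\ref{thm:norm}).

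\smallskip
We use several known tools. The source of hardness is a theorem of Chan~\cite{Chan}, which we combine with the label graph of Feige et al.~\cite{FGLSS}. Polynomial conditions are written as inner products by the usual linearization~\cite{YY}. The point sets come from Kahn and Kalai~\cite{KK}, Raigorodskii~\cite{Rai}, and Gerencs\'er and Harangi~\cite{GH}. The algorithms are routine covering arguments, included to show how tight the lower bounds are. The new part is the reduction, in Lemmas~\ref{lem:poly}, \ref{lem:gap}, \ref{lem:embed} and~\ref{lem:body}.

\section{Preliminaries}

This section fixes notation and sets up the combinatorial part of the reduction.

We write $|v|$ for the Euclidean norm and $\omega(\Gamma)$ for the size of a maximum clique of a graph $\Gamma$. An algorithm has \emph{ratio} $\rho$ if it returns a clique of size at least $\omega(\Gamma)/\rho$. The tensor product of two vectors satisfies $\ip{z\otimes\beta}{z'\otimes\beta'}=\ip{z}{z'}\ip{\beta}{\beta'}$.

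Let $q\ge3$, let $R\ge q$ be a prime, and let
\[
C=\{(a+b,\,a+2b,\,\ldots,\,a+qb): a,b\in\mathbb{Z}_R\}\subseteq\mathbb{Z}_R^q .
\]
This is a subgroup of order $R^2$, and any two coordinates of a random element of $C$ are independent and uniform. A \emph{$(q,R)$-instance} $\Phi$ is a list of $M$ constraints on variables that take values in $\mathbb{Z}_R$. A constraint consists of variables $u_1,\ldots,u_q$ and constants $b_1,\ldots,b_q$. An assignment $f$ satisfies it if $(f(u_i)-b_i)_{i\le q}\in C$. Let $\val(\Phi)$ be the largest fraction of constraints that one assignment satisfies.

Chan~\cite[Theorem~1.1]{Chan} proved that for every such pairwise independent subgroup and every $\varepsilon>0$, it is NP-hard to distinguish $\val(\Phi)\ge1-\varepsilon$ from $\val(\Phi)\le|C|/R^q+\varepsilon$. Weights on constraints can be replaced by repetitions at an arbitrarily small additive loss. We need only the following form.

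\begin{theorem}[Chan]\label{thm:chan}
For every $q\ge3$ and every prime $R\ge q$, it is NP-hard to distinguish $(q,R)$-instances with $\val(\Phi)\ge1/2$ from those with $\val(\Phi)\le2R^{2-q}$.
\end{theorem}

A \emph{label} is a constraint of the list together with an assignment to its variables that satisfies it. Each constraint has at most $R^2$ labels. Two labels \emph{conflict} if they give different values to a common variable, and are \emph{compatible} otherwise. Let $\Lambda$ be the set of labels. Our first lemma describes conflicts in a dimension that depends on neither $R$ nor $\Phi$.

\begin{lemma}\label{lem:poly}
For every $q$ there is an integer $r=r(q)$ with the following property. For fixed $R$, given a $(q,R)$-instance, one can compute in polynomial time vectors $\alpha(\ell),\beta(\ell)\in\mathbb{Z}^r$, $\ell\in\Lambda$, with polynomially bounded entries, such that
\[
Q(\ell,\ell'):=\ip{\alpha(\ell)}{\alpha(\ell')}-\ip{\beta(\ell)}{\beta(\ell')}
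\]
is at least $4$ if $\ell,\ell'$ are compatible, and at most $-4$ if they conflict.
\end{lemma}
\begin{proof}
Number the variables $1,2,\ldots$ and regard their values as integers in $\{0,\ldots,R-1\}$. Represent a label $\ell$ by the tuple $(u_1,\ldots,u_q,a_1,\ldots,a_q)$ of its variables and their values, and similarly for $\ell'$. For $1\le i,j\le q$, put
\[
D_{ij}=1+2q^2R^2(u_i-u'_j)^2,\qquad
S=\sum_{i,j}\frac{(a_i-a'_j)^2}{D_{ij}},\qquad
P=(1-2S)\prod_{i,j}D_{ij}.
\]
If the labels conflict, then some term of $S$ has denominator $1$ and a positive numerator, so $S\ge1$. If they are compatible, then the terms with $u_i=u'_j$ vanish and every other term is less than $1/(2q^2)$, so $S<1/2$. Since $P$ is a polynomial with integer coefficients, $P\le-1$ in the first case and $P\ge1$ in the second.

The polynomial $P$ is symmetric in $\ell$ and $\ell'$, and has degree at most $2q^2$ in the coordinates of each. Let $\mu(\ell)$ be the vector of all $r=\binom{2q^2+2q}{2q}$ monomials of degree at most $2q^2$ in the coordinates of $\ell$. Then $P=\ip{\mu(\ell)}{W\mu(\ell')}$ for an integer matrix $W$ that depends only on $q$ and $R$. Take $\alpha=\mu+W\mu$ and $\beta=\mu-W\mu$. Expanding gives $Q(\ell,\ell')=2P(\ell,\ell')+2P(\ell',\ell)=4P$.
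\end{proof}

Let $H$ be a graph on a vertex set $X$. We call $H$ an \emph{$F$-template} if each of its independent sets has at most $|X|/F$ vertices. A graph $\Gamma$ on $X\times\Lambda$ is an \emph{$(H,\Phi)$-graph} if any two distinct vertices $(x,\ell)$ and $(y,\ell')$ are
\begin{enumerate}
\item[(i)] adjacent whenever $\ell$ and $\ell'$ are compatible, and
\item[(ii)] non-adjacent whenever $\ell$ and $\ell'$ conflict and $xy$ is an edge of $H$.
\end{enumerate}
The remaining pairs are unrestricted. For $F\ge(2q)^q$, Bertrand's postulate gives a prime $R$ with $F^{1/q}/2<R\le F^{1/q}$, and then $R>q$. We always use such an $R$.

\begin{lemma}\label{lem:gap}
Let $F\ge(2q)^q$, let $H$ be an $F$-template, and let $\Gamma$ be an $(H,\Phi)$-graph. If $\val(\Phi)\ge1/2$, then $\omega(\Gamma)\ge M|X|/2$. If $\val(\Phi)\le2R^{2-q}$, then $\omega(\Gamma)\le2^{q+2}F^{2/q-1}M|X|$.
\end{lemma}
\begin{proof}
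An assignment that satisfies at least $M/2$ constraints gives a set $\Lambda'$ of at least $M/2$ pairwise compatible labels. By (i), $X\times\Lambda'$ is a clique.

For the second claim, let $K$ be a clique. Say that $x\in X$ is \emph{split} at a variable $u$ if $K$ contains vertices $(x,\ell)$ and $(x,\ell')$ whose labels give $u$ different values. Suppose that $x$ and $y$ are both split at $u$. Then one of the values used with $x$ differs from one of those used with $y$, so $xy$ is not an edge of $H$ by (ii). Hence at most $|X|/F$ elements of $X$ are split at $u$.

Call $(x,\ell)\in K$ \emph{bad} if $x$ is split at some variable of $\ell$. Each constraint has at most $q$ variables and at most $R^2$ labels, so there are at most $MqR^2|X|/F$ bad vertices.

Now fix $x$. The labels $\ell$ for which $(x,\ell)$ belongs to $K$ and is not bad are pairwise compatible. They therefore belong to distinct constraints, and a single assignment satisfies all these constraints. So there are at most $\val(\Phi)M$ of them. Using $F/2^q<R^q\le F$, we get
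\[
\frac{|K|}{M|X|}\le 2R^{2-q}+\frac{qR^2}{F}\le\frac{(2^{q+1}+q)R^2}{F}\le2^{q+2}F^{2/q-1}.
\]
\end{proof}

The two bounds of Lemma~\ref{lem:gap} differ by the factor
\[
g_q(F)=F^{1-2/q}/2^{q+3}.
\]
Suppose that, for a fixed $F$-template $H$, we can build an $(H,\Phi)$-graph of some geometric class in polynomial time. Then, by Theorem~\ref{thm:chan}, every ratio below $g_q(F)$ is NP-hard for that class.

\section{Maximum Clique in Unit Ball Graphs}\label{sec:ball}

We now prove the hardness of the ratio $c^{\sqrt d}$. We first realize $(H,\Phi)$-graphs by balls (Section~\ref{sec:embed}), and then choose the template (Section~\ref{sec:template}). Section~\ref{sec:alg} gives the algorithm with ratio $b(d)$.

\subsection{From a Template to Balls}\label{sec:embed}

Let $B\ge1$ be a polynomially bounded integer with $|\alpha(\ell)|^2,|\beta(\ell)|^2\le B$ for all labels $\ell$.

\begin{lemma}\label{lem:embed}
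Let $L\ge1$ be an integer and let $T=2LB$. Suppose that each $x\in X$ has a unit vector $s(x)\in\R^D$ and a vector $z(x)\in\R^k$ such that
\begin{equation}\label{eq:cond}
\bigl|1+\ip{z(x)}{z(y)}\bigr|\le L\ip{s(x)}{s(y)}\qquad\text{for all }x,y\in X,\text{ including }x=y.
\end{equation}
Suppose also that $\ip{s(x)}{s(y)}\le1/(4T^2)$ for every edge $xy$ of $H$. Then there are rational points $v(x,\ell)\in\R^{D+(k+1)r}$ such that the balls of radius $T$ around them form an $(H,\Phi)$-graph. Joining two of these points when their inner product is nonnegative also gives an $(H,\Phi)$-graph.
\end{lemma}
\begin{proof}
Define
\[
v(x,\ell)=\bigl(\lambda\,s(x),\ \alpha(\ell),\ z(x)\otimes\beta(\ell)\bigr),
\]
where $\lambda=\lambda(x,\ell)>0$ is chosen so that $|v(x,\ell)|^2=2T^2$. Taking $x=y$ in~\eqref{eq:cond} gives $1+|z(x)|^2\le L$. So the last two blocks have total squared norm at most $LB$, and $\lambda$ exists and satisfies
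\[
LB\le\lambda^2\le2T^2 .
\]
Consider $v=v(x,\ell)$ and $v'=v(y,\ell')$, with multipliers $\lambda$ and $\lambda'$. Put $\sigma=\ip{s(x)}{s(y)}$, which is nonnegative by~\eqref{eq:cond}. Then
\[
\ip{v}{v'}=Q(\ell,\ell')+\lambda\lambda'\sigma+\bigl(1+\ip{z(x)}{z(y)}\bigr)\ip{\beta(\ell)}{\beta(\ell')}.
\]
By~\eqref{eq:cond}, the last term has absolute value at most $LB\sigma\le\lambda\lambda'\sigma$. It follows that
\[
Q(\ell,\ell')\ \le\ \ip{v}{v'}\ \le\ Q(\ell,\ell')+4T^2\sigma .
\]
Recall that $|v-v'|^2=4T^2-2\ip{v}{v'}$. If the labels are compatible, then $\ip{v}{v'}\ge4$ and $|v-v'|^2\le4T^2-8$. If they conflict and $xy$ is an edge of $H$, then $\ip{v}{v'}\le-3$ and $|v-v'|^2\ge4T^2+6$. Balls of radius $T$ meet exactly when $|v-v'|^2\le4T^2$, so (i) and (ii) hold for both adjacency rules.

Finally, move each point by at most $1/(4T)$ to a rational point. This changes inner products by less than $1$ and squared distances by less than $4$, so (i) and (ii) still hold.
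\end{proof}

For fixed $L$, $D$ and $k$, the last step shows that $s$, $z$ and $\lambda$ are needed only to inverse polynomial precision. Given such approximations of $s$ and $z$, the points can be computed in polynomial time.

\subsection{A Template of Orthogonal Vectors}\label{sec:template}

The next lemma is a version of Raigorodskii's construction~\cite{Rai}, which rests on the polynomial method of Frankl and Wilson~\cite{FW}. We include the proof because we need all vectors to share one coordinate. Let
\[
t=\frac{\sqrt3-1}{2},\qquad \theta=\frac{2t}{1+2t},\qquad\text{so that}\quad 1+2t=\sqrt3\quad\text{and}\quad 1+t+t^2=\frac32 .
\]
For an odd prime $p$, choose an integer $m$ with $\lfloor(m+1)\theta\rfloor=p$. Such an $m$ exists because $0<\theta<1$. Let $X$ be the set of vectors in $\{-1,0,1\}^m$ that have first coordinate $1$ and exactly $p$ nonzero coordinates. Let $H$ join two vectors of $X$ when they are orthogonal.

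\begin{lemma}\label{lem:rai}
The graph $H$ is an $F$-template for $F=\dfrac{p}{2m(m+1)}\Bigl(\dfrac{2}{\sqrt3}\Bigr)^m$.
\end{lemma}
\begin{proof}
Let $Y$ be an independent set of $H$. For $x\in Y$, consider the polynomial $f_x(\xi)=1-\ip{x}{\xi}^{p-1}$ over the field with $p$ elements. Since $\ip{x}{x}=p$, we have $f_x(x)=1$. If $y\in Y$ and $y\ne x$, then $y\ne\pm x$, so $0<|\ip{x}{y}|<p$ and $f_x(y)=0$. Hence the $f_x$ are linearly independent as functions on $\{-1,0,1\}^m$.

On this domain $\xi_i^3=\xi_i$. Each $f_x$ is therefore a combination of monomials of degree less than $p$ in which every exponent is at most $2$. As $t<1$, the number of these monomials is at most $t^{-p}(1+t+t^2)^m$. Thus $|Y|\le t^{-p}(3/2)^m$.

By the choice of $m$, the number $p$ is a mode of the binomial distribution with parameters $m$ and $\theta$. So $\binom mp(2t)^p$ is a largest term among the $m+1$ terms in the expansion of $(1+2t)^m$. Consequently,
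\[
|X|=\binom{m-1}{p-1}2^{p-1}=\frac{p}{2m}\binom mp2^p\ \ge\ \frac{p}{2m(m+1)}\,t^{-p}\bigl(\sqrt3\bigr)^m\ \ge\ F\,|Y| .
\]
\end{proof}

We now supply the vectors for Lemma~\ref{lem:embed}. Following Kahn and Kalai~\cite{KK}, let $s(x)=xx^{\mathsf T}/p$. This is a unit vector in the space of symmetric matrices with the Frobenius inner product, which has dimension $D=m(m+1)/2$. Let $z(x)\in\R^{m-1}$ be $x$ without its first coordinate. Then
\[
\ip{s(x)}{s(y)}=\ip{x}{y}^2/p^2\qquad\text{and}\qquad 1+\ip{z(x)}{z(y)}=\ip{x}{y}.
\]
Since $\ip{x}{y}$ is an integer, we have $|\ip{x}{y}|\le\ip{x}{y}^2$, so~\eqref{eq:cond} holds with $L=p^2$. On the edges of $H$ we have $\ip{s(x)}{s(y)}=0$. Lemma~\ref{lem:embed} thus yields unit ball graphs in dimension $m(m+1)/2+mr$.

Fix $q$, and with it $r$, and let $d$ tend to infinity. The ratio of consecutive primes tends to $1$, so we can choose $p$ such that $m(m+1)/2+mr\le d$ and $m=(1-o(1))\sqrt{2d}$. Unused coordinates are set to zero. For large $d$ we have $F\ge(2q)^q$, and for each fixed $d$ the template is fixed and the construction takes polynomial time. Hence every ratio below
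\begin{equation}\label{eq:final}
g_q(F)=\bigl(2/\sqrt3\bigr)^{(1-2/q-o(1))\sqrt{2d}}
\end{equation}
is NP-hard in $\R^d$. The constant $q$ may be taken as large as we like.

\subsection{An Algorithm with Ratio $b(d)$}\label{sec:alg}

\begin{lemma}\label{lem:uniform}
For every $d$ there is a $\delta>0$ such that every finite set of diameter at most $1$ in $\R^d$ can be covered by $b(d)$ sets of diameter at most $1-\delta$.
\end{lemma}
\begin{proof}
Suppose not. Then for every $j$ there is a counterexample $K_j$ for $\delta=1/j$, and we may assume that it contains the origin. A subsequence converges in the Hausdorff metric to a compact set $K$ of diameter at most $1$. Split $K$ into at most $b(d)$ parts of diameter less than $1$, and choose $\eta>0$ such that all parts have diameter at most $1-3\eta$. The $\eta$-neighborhoods of the parts have diameter at most $1-\eta$, and they cover $K_j$ for all large $j$ in the subsequence. This is a contradiction once $1/j<\eta$.
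\end{proof}

Scale the input so that the cliques are the subsets of diameter at most $1$. Take a grid whose cells have diameter at most $\delta/2$. For each nonempty cell, consider all unions of cells that include it and have diameter at most $1$. Their number is bounded in terms of $d$. Return the points of the most populated union found.

The output is a clique. By Lemma~\ref{lem:uniform}, a maximum clique has a subset of diameter at most $1-\delta$ that contains at least a $1/b(d)$ fraction of its points. The cells that meet this subset form one of the unions considered. So the algorithm has ratio $b(d)$.

Together with~\eqref{eq:final}, this proves our main theorem.

\begin{theorem}\label{thm:main}
For every $1<c<(2/\sqrt3)^{\sqrt2}$ there is a $d_0$ such that, for every fixed $d\ge d_0$, it is NP-hard to approximate a maximum clique in the intersection graph of $n$ given congruent balls in $\R^d$ within the ratio $c^{\sqrt d}$. For every fixed $d$, the ratio $b(d)$ can be achieved in polynomial time.
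\end{theorem}

\section{Maximum Clique with Ball Centers on a Sphere}

In this section we replace the template of Section~\ref{sec:template} by an essentially optimal one, without knowing what it looks like.

Two balls of radius $1$ centered on the sphere of radius $\sqrt2$ around the origin meet exactly when their centers have a nonnegative inner product. Maximum clique for such balls is therefore the following \emph{non-obtuse subset problem}: given $n$ nonzero rational vectors in $\R^d$, find a largest subset whose pairwise inner products are nonnegative.

Let $X$ be a nonempty finite multiset of pairwise non-obtuse unit vectors. For $0<\delta<1/2$, let $m_\delta(X)$ be the largest size of a part of $X$ in which all inner products exceed $\delta$. Define
\[
\varphi_\delta(d)=\sup_{X\subset\R^d}\frac{|X|}{m_\delta(X)},\qquad\varphi(d)=\inf_{0<\delta<1/2}\varphi_\delta(d).
\]
These numbers are finite, since the unit sphere can be cut into finitely many pieces of diameter less than $1$. The set $X$ has diameter at most $\sqrt2$, and $m_\delta(X)$ counts a largest part whose diameter is smaller than $\sqrt2$ by a fixed margin. Thus $\varphi(d)$ is a fractional Borsuk number for subsets of the unit sphere of diameter $\sqrt2$. Lemma~\ref{lem:uniform} gives $\varphi(d)\le b(d)$.

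We first show that every such $X$ has the vectors required by Lemma~\ref{lem:embed}.

\begin{lemma}\label{lem:cone}
Let $X$ be a finite multiset of pairwise non-obtuse unit vectors in $\R^d$. There are vectors $z(x)\in\R^{d-1}$ such that~\eqref{eq:cond} holds with $s(x)=x$ and $L=d$.
\end{lemma}
\begin{proof}
Let $w=\sum_x\pi_xx$ be the point of the convex hull of $X$ that is closest to the origin. All inner products in $X$ lie in $[0,1]$, so
\[
|w|^2=\sum_{x,y}\pi_x\pi_y\ip{x}{y}\ \ge\ \sum_{x,y}\pi_x\pi_y\ip{x}{y}^2=\Bigl\|\sum_x\pi_x\,xx^{\mathsf T}\Bigr\|_{\mathrm F}^2\ \ge\ \frac1d .
\]
The last step holds because the matrix has trace $1$. Put $e=w/|w|$. By the choice of $w$, every $x\in X$ satisfies $\ip{x}{e}\ge|w|\ge1/\sqrt d$. The vector $z(x)=x/\ip{x}{e}-e$ lies in the hyperplane orthogonal to $e$, and
\[
0\ \le\ 1+\ip{z(x)}{z(y)}=\frac{\ip{x}{y}}{\ip{x}{e}\ip{y}{e}}\ \le\ d\,\ip{x}{y}.
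\]
\end{proof}

The supremum that defines $\varphi_\delta(d)$ ranges over multisets of any size. The next lemma reduces their size to a polynomial in $1/\delta$.

\begin{lemma}\label{lem:net}
Fix $d$. For every $0<\delta<1/2$ there is a multiset $X$ of $O(\delta^{-d})$ pairwise non-obtuse unit vectors in $\R^d$ with the following property. The graph on $X$ that joins $x$ and $y$ when $\ip{x}{y}\le\delta$ is a $(\varphi(d)/4)$-template.
\end{lemma}
\begin{proof}
Choose $X_0$ with $m_{\delta/2}(X_0)\le2|X_0|/\varphi(d)$. Cut the sphere into $N=O(\delta^{-d})$ cells of diameter at most $\delta/4$. If a cell contains a fraction $\pi>0$ of $X_0$, pick one vector of $X_0$ in it and put $\lfloor2N\pi\rfloor$ copies of that vector into $X$. Then $N\le|X|\le2N$.

Let $Y$ be an independent set of the graph, and let $Y_0$ consist of the vectors of $X_0$ in the cells that meet $Y$. Moving two unit vectors within their cells changes their inner product by at most $\delta/2$. So all inner products in $Y_0$ exceed $\delta/2$. Therefore $|Y|\le2N|Y_0|/|X_0|\le4|X|/\varphi(d)$.
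\end{proof}

Now fix $q$ and $d$, put $F=\varphi(d)/4$, and assume that $F\ge(2q)^q$. Given a $(q,R)$-instance, choose $B$ as a polynomial in the length of the instance. Let $L=d$, $T=2LB$ and $\delta=1/(4T^2)$. Lemma~\ref{lem:net} gives an $F$-template of polynomial size, and Lemma~\ref{lem:cone} gives its vectors $s(x)$ and $z(x)$. These data depend only on the input length, so sufficiently precise approximations of them can be supplied as advice.

Lemma~\ref{lem:embed} then produces an instance of the non-obtuse subset problem in dimension $(r+1)d$. By Theorem~\ref{thm:chan} and Lemma~\ref{lem:gap}, a polynomial-time algorithm with ratio below $g_q(F)$ in this dimension implies $\mathrm{NP}\subseteq\mathrm{P/poly}$. Given $0<\varepsilon<1$, take $q\ge\max\{3,2/\varepsilon\}$ and an integer $\kappa\ge\max\{r+1,\ 2^{q+6},\ 4(2q)^q\}$. Then $\varphi(d)^{1-\varepsilon}/\kappa<g_q(F)$. In the remaining case $F<(2q)^q$, we have $\varphi(d)^{1-\varepsilon}/\kappa<1$ and there is nothing to prove.

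For the algorithm, choose $\delta$ with $\varphi_\delta(d)\le\varphi(d)+\varepsilon$. Cut the unit sphere into a constant number of cells of diameter at most $\delta/2$, for example by projecting a fine grid from the boundary of a cube. Among the pairwise non-obtuse unions of cells, return the one that contains the most input directions. An optimal solution has a part, of relative size at least $1/\varphi_\delta(d)$, in which all inner products of the normalized vectors exceed $\delta$. The cells that meet this part form one of these unions.

We have shown the following.

\begin{theorem}\label{thm:sphere}
For every $0<\varepsilon<1$ there is an integer $\kappa$ such that the following holds for every fixed $d$. The non-obtuse subset problem in $\R^d$ can be approximated in polynomial time within $\varphi(d)+\varepsilon$. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, the problem in $\R^{\kappa d}$ cannot be approximated in polynomial time within $\varphi(d)^{1-\varepsilon}/\kappa$.
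\end{theorem}

\section{Maximum Clique in Unit Ball Graphs of Arbitrary Norms}

We now determine the worst case over all norms. Let $U\subset\R^d$ be the unit ball of a norm, that is, a convex body symmetric about the origin. We assume that $U$ is fixed and is described by finitely many polynomial inequalities with rational coefficients. The input is a finite family of translates $v+U/2$. Two of them meet exactly when the difference of their centers lies in $U$.

Here the template can be a complete graph. Gerencs\'er and Harangi~\cite{GH} proved that, for $m\ge2$, there is a set of $2^{m-1}+1$ points in $\R^m$ any three of which form an acute triangle. Let $X$ be such a set. Acuteness is preserved by small perturbations, so we may take $X$ to be rational. The complete graph $H$ on $X$ is an $|X|$-template.

\begin{lemma}\label{lem:body}
There is a unit ball $U\subset\R^{m+4r+2}$, depending only on $X$ and $r$, such that for every $(q,R)$-instance $\Phi$ one can compute in polynomial time translates of $U/2$ that form an $(H,\Phi)$-graph.
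\end{lemma}
\begin{proof}
For distinct $x,y\in X$, define $f_{xy}(v)=\ip{v}{x-y}/|x-y|^2$. By acuteness, every point of $X\setminus\{x,y\}$ projects to the interior of the segment $xy$. So $f_{xy}(x-y)=1$, and there is an $0<\eta\le1$ such that
\begin{equation}\label{eq:eta}
f_{xy}(x'-y')\le1-\eta\qquad\text{for all }(x',y')\in X^2\text{ with }(x',y')\ne(x,y).
\end{equation}

Assign distinct integers $\tau_x$ to the points $x\in X$. For $w=(w_1,w_2)\in\R^{2r+1}\times\R^{2r+1}$ and $x\ne y$, the system
\[
w_1=\gamma-\gamma',\qquad w_2=\tau_x\gamma-\tau_y\gamma'
\]
has a unique solution $(\gamma,\gamma')$, which is linear in $w$. Write $\gamma=(a,b,\nu)$ and $\gamma'=(a',b',\nu')$ in $\R^r\times\R^r\times\R$, and set
\[
h_{xy}(w)=|a-a'|^2+|b+b'|^2-\nu-\nu'.
\]
This function is convex and vanishes at $0$. With an integer $\rho\ge\mathrm{diam}(X)+1$, let
\[
U=\bigl\{(v,w):\ |(v,w)|\le\rho\ \text{ and }\ f_{xy}(v)+h_{xy}(w)\le1\text{ for all distinct }x,y\in X\bigr\}.
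\]
The set $U$ is compact and convex, and it has the origin in its interior. Replacing $w$ by $-w$ and $(x,y)$ by $(y,x)$ exchanges $\gamma$ and $\gamma'$. Hence $h_{yx}(-w)=h_{xy}(w)$. Also $f_{yx}(-v)=f_{xy}(v)$, so $U$ is symmetric.

For a small rational $\zeta>0$, put
\[
\gamma(\ell)=\Bigl(\zeta\alpha(\ell),\ \zeta\beta(\ell),\ \zeta^2|\alpha(\ell)|^2+\zeta^2|\beta(\ell)|^2\Bigr),
\]
and give the vertex $(x,\ell)$ the center $\bigl(x,\gamma(\ell),\tau_x\gamma(\ell)\bigr)$. An inverse polynomial $\zeta$ ensures that the $w$-part of every difference of two centers has norm at most $1$, and that every function $h_{x'y'}$ is at most $\eta$ on it.

Consider the difference of the centers of $(x,\ell)$ and $(y,\ell')$. It has norm at most $\rho$. By~\eqref{eq:eta}, it satisfies all the other inequalities defining $U$, except possibly the one indexed by $(x,y)$ when $x\ne y$. For that inequality the solution of the system is $(\gamma(\ell),\gamma(\ell'))$, so its left side equals $1-2\zeta^2Q(\ell,\ell')$. Thus the two translates are disjoint exactly when $x\ne y$ and the labels conflict. This gives (i) and (ii).
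\end{proof}

Fix $q$ and take $m=d-4r-2$. By Theorem~\ref{thm:chan} and Lemmas~\ref{lem:gap} and~\ref{lem:body}, for large $d$ every ratio below $g_q(2^{m-1})=2^{(1-2/q)d-O(1)}$ is NP-hard for this norm.

A standard volume argument gives the matching algorithm for any $U$. Let $K$ be the convex hull of the centers of a maximum clique, and let $K'=K+U/2$. Then $K-K\subseteq U$, and so $K'-K'\subseteq2U$. The Brunn--Minkowski inequality gives
\[
\vol(K')\le\vol\bigl((K'-K')/2\bigr)\le\vol(U).
\]
Each translate in the clique lies in $K'$ and has volume $2^{-d}\vol(U)$. A random point of $K'$ therefore lies, on average, in at least a $2^{-d}$ fraction of them. The translates that contain a given point form a clique, and in fixed dimension a point lying in the most translates can be found in polynomial time~\cite{BPR}.

The two bounds combine as follows.

\begin{theorem}\label{thm:norm}
For every fixed unit ball $U\subset\R^d$ as above, a maximum clique in the intersection graph of $n$ given translates of $U/2$ can be approximated within $2^d$ in polynomial time. For every $1<c<2$ and every large enough $d$, there is a fixed such $U$ for which the ratio $c^d$ is NP-hard.
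\end{theorem}

\section{Conclusion}

We end with an informal account of why the template is needed, followed by some open questions.

\subsection{The Sign of the Distance}

A consistency check has to reject two labels when they name the \emph{same} variable and give it \emph{different} values. A diameter constraint rejects only points that are far apart, so the first of these two conditions has the wrong sign. The reductions of~\cite{Bon} get around this by subdividing edges and placing the two ends of each edge on opposite sides of the configuration. A subdivided graph always has a large independent set that is easy to find, so only small gaps survive.

In Lemma~\ref{lem:embed} the sign is reversed by the factor $\ip{z(x)}{z(y)}$, which is $-1$, or very nearly so, on every edge of the template. This works for all edges at once, even though the template is far from bipartite. It adds only $O(m)$ dimensions to the roughly $m^2/2$ that the template already uses. That is why the base of Raigorodskii's bound carries over unchanged.

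\subsection{Directions for Future Research}

Theorem~\ref{thm:main} leaves the best ratio for Euclidean unit balls between $2^{\Omega(\sqrt d)}$ and $2^{O(d)}$. By Theorem~\ref{thm:sphere}, a ratio of $2^{o(d)}$ for the non-obtuse subset problem would imply $\varphi(d)=2^{o(d)}$, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. In the other direction, an exponential lower bound on $\varphi(d)$ would give exponential hardness under the same assumption. We do not know whether Theorem~\ref{thm:sphere} extends to all point sets, with $b(d)$ or its fractional version in place of $\varphi(d)$. The obstacle is that Lemma~\ref{lem:cone} needs the points to lie on a sphere. It would also be good to remove the advice from that theorem.

Our bounds are asymptotic in $d$, and they say nothing about disks or about balls in $\R^3$. The best ratio in a specific small dimension, such as $d=4$, remains to be determined. One can also ask whether arbitrary radii make the problem substantially harder to approximate than a single radius does.

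\end{document}
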